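\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\FHh}{h_{\mathrm{FH}}}

\title[A short proof of the relativised weighted variational principle]
{A short proof of the relativised variational principle for weighted topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the relativised variational principle of Alibabaei and Tsukamoto for the Feng--Huang weighted topological entropy, in its full generality. The upper bound comes from one application of the Hahn--Banach theorem and a counting argument. The lower bound comes from the chain rule and Birkhoff's theorem. No Frostman lemma, Brin--Katok formula, zero dimensional extension, ergodic decomposition or measurable selection is needed. We also deduce their dimension formula for intersections of Bedford--McMullen carpets from this principle alone.
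\end{abstract}

\maketitle

\section{Background}

This paper has two aims. The main one is to simplify the proof of the relativised weighted variational principle of Alibabaei and Tsukamoto \cite{AT}. The other is to shorten the passage from that principle to their dimension formula for carpets. Here we recall the definitions and the known proofs. The statements are in \S\ref{sec:main}.

By a \textbf{dynamical system} $(X,T)$ we mean a continuous self-map $T$, possibly non-invertible, of a compact metrizable space $X$. Its invariant Borel probability measures form the set $\mathscr M^T(X)$. We use the convention $0\cdot\infty=0$.

\subsection{Weighted topological entropy}

Let $\pi\colon(X,T)\to(Y,S)$ be an equivariant continuous map, let $\mathbf d,\mathbf d'$ be metrics on $X,Y$, and let $0\le w\le1$. The \textbf{weighted Bowen ball} $B_n^w(x,\varepsilon)$ consists of the points $x'\in X$ with
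\[
\mathbf d(T^jx,T^jx')<\varepsilon\quad(0\le j<\lceil wn\rceil),\qquad
\mathbf d'(S^j\pi x,S^j\pi x')<\varepsilon\quad(0\le j<n).
\]
For nonempty $\Omega\subset X$ and $s\geq0$, put
\[
\Lambda^{w,s}_{N,\varepsilon}(\Omega)=\inf\Bigl\{\sum_i e^{-sn_i}\Bigm|\Omega\subset\bigcup_iB^w_{n_i}(x_i,\varepsilon),\ n_i\ge N\Bigr\},
\]
where the covers are finite or countable. This is nondecreasing in $N$. Set
\[
\FHh^w(\Omega,\varepsilon)=\inf\Bigl\{s\ge0\Bigm|\lim_{N\to\infty}\Lambda^{w,s}_{N,\varepsilon}(\Omega)=0\Bigr\},\qquad
\FHh^w(\Omega)=\lim_{\varepsilon\to0}\FHh^w(\Omega,\varepsilon).
\]
The last limit is monotone and does not depend on the metrics. It is the \textbf{Feng--Huang weighted topological entropy} of $\Omega$, introduced in \cite{FH} on the model of Bowen's definition \cite{Bowen}. Feng and Huang proved
\[
\FHh^w(X)=\sup_{\mu\in\mathscr M^T(X)}\bigl(wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)\bigr)
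\]
and asked for a version relative to a common factor, in the manner of Ledrappier and Walters \cite{LW}.

\subsection{Earlier work on the relativised problem}

Yang, Chen, Lin and Zhou \cite{YCLZ} treated random dynamical systems over an invertible ergodic base. Yin \cite{Yin} proved a relativised principle for a different weighted entropy, defined by covering numbers. The question for $\FHh^w$ was settled in \cite{AT}.

The lower bound for the fiber entropy in \cite{AT} rests on the weighted relative Brin--Katok formula of Wang and Huang \cite{WH}. The upper bound takes three stages. For zero dimensional spaces and an ergodic base measure, an invariant measure is built by averaging a dynamical Frostman measure. Ergodicity is then removed by a measurable selection theorem. Finally, general spaces are reached through the principal extensions of Downarowicz and Huczek.

Tsukamoto \cite{Tsukamoto} has since shown, using linear-programming duality, that $\FHh^w$ is at most the covering entropy on every subset. This gives a second route to the upper bound. It passes through Yin's theorem, whose proof again uses principal extensions.

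\section{Main results}\label{sec:main}

\subsection{Relativised variational principle}

For an equivariant continuous map $\rho\colon(X,T)\to(Z,R)$, a measure $\mu\in\mathscr M^T(X)$ and a finite Borel partition $\alpha$ of $X$, write $\alpha_0^{n-1}=\bigvee_{j=0}^{n-1}T^{-j}\alpha$ and
\[
h_\mu(T|R,\alpha)=\lim_{n\to\infty}\frac1nH_\mu(\alpha_0^{n-1}|\rho^{-1}\mathcal B_Z),\qquad
h_\mu(T|R)=\sup_\alpha h_\mu(T|R,\alpha).
\]
Here $\mathcal B_Z$ is the Borel $\sigma$-algebra of $Z$. The following is \cite[Theorem 2.1]{AT}.

\begin{theorem}[Alibabaei--Tsukamoto 2026]\label{thm:main}
Let $0\le w\le1$, and let
\[
\begin{tikzcd}
(X,T)\arrow[r,"\pi"]\arrow[dr,two heads,"\rho"']&(Y,S)\arrow[d,"\theta"]\\
&(Z,R)
\end{tikzcd}
\]
be a commutative diagram of dynamical systems and equivariant continuous maps, with $\rho$ surjective. For $\nu\in\mathscr M^R(Z)$, put
\[
V(\nu)=\sup\bigl\{wh_\mu(T|R)+(1-w)h_{\pi_*\mu}(S|R)\bigm|\mu\in\mathscr M^T(X),\ \rho_*\mu=\nu\bigr\}.
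\]
Then
\[
\int_Z\FHh^w(\rho^{-1}(z))\,d\nu(z)=V(\nu).
\]
\end{theorem}

The idea of our proof is to replace entropies by Birkhoff sums. For a map $T$ and functions $f,g$, write $\Sigma_nf=\sum_{j=0}^{n-1}f\circ T^j$ and
\[
\Sigma_n^w(f,g)=\sum_{j=0}^{k-1}f\circ T^j+\sum_{j=k}^{n-1}g\circ T^j=\Sigma_kf+\Sigma_ng-\Sigma_kg .
\]
\textit{Throughout the paper, $k$ stands for $\lceil wn\rceil$.} For the lower bound, $f$ and $g$ are information functions, and $e^{-\Sigma_n^w(f,g)}$ controls the mass of a weighted ball. For the upper bound, they are continuous functions whose Birkhoff sums control covering numbers in the fibers. Such functions form a convex set. The Hahn--Banach theorem therefore turns a bound on $V(\nu)$ into one inequality between continuous functions, valid at every point of $X$. Summing this inequality along orbits yields covers of the fibers. This step replaces all three stages of the upper bound in \cite{AT}.

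Several ingredients have precedents. Counting orbit names of low entropy is the method of Bowen \cite{Bowen}. Separation arguments are familiar in thermodynamic formalism; see \cite[Chapter 9]{Walters} and \cite{BCMV}. The comparison of the times $\lceil wn\rceil$ and $n$ in \eqref{eq:twotimes} goes back to McMullen \cite{McMullen} and Kenyon and Peres \cite{KP96}; see also \cite[Lemma 5.4]{FH}. Tsukamoto \cite[\S2]{Tsukamoto} uses it to construct covers of the whole space, and Proposition \ref{prop:cover} is close in spirit to his argument. The lower bound adapts the likelihood-ratio proof of the Shannon--McMillan--Breiman theorem \cite{AC} and the boundary estimate of Brin and Katok \cite{BK}. None of these results is assumed below.

\subsection{Intersections of Bedford--McMullen carpets}

Let $a\ge b\ge2$ be integers. Put $A=\{0,\dots,a-1\}$, $B=\{0,\dots,b-1\}$ and $M=\mathrm{diag}(a,b)$. Nonempty sets $D_1,D_2\subset A\times B$ define the carpets
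\[
X_r=\Bigl\{\sum_{j\ge1}M^{-j}\mathbf p_j\Bigm|\mathbf p_j\in D_r\Bigr\}\subset\mathbb T^2=\mathbb R^2/\mathbb Z^2\qquad(r=1,2).
\]
For $\tau\in A\times B$ and $v\in B$, let $Q_{\tau,v}$ be the matrix indexed by $\{0,1\}^2$ whose $(\mathbf c',\mathbf c)$-entry counts the pairs $(\mathbf p,\mathbf q)\in D_1\times D_2$ such that $\mathbf q$ has second coordinate $v$ and
\begin{equation}\label{eq:carry}
\mathbf p+\tau+\mathbf c'=\mathbf q+M\mathbf c .
\end{equation}
These are the matrices of \cite{AT}. Let $\norm{\cdot}$ be the sum of the absolute values of the entries, and put
\[
W_n=\sum_{v_1,\dots,v_n\in B}\norm{Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1}}^{\log_ab},
\]
where $\tau_1,\tau_2,\dots$ are independent and uniform on $A\times B$. By Kingman's theorem, $\frac1n\log W_n$ converges almost surely to the constant $\lambda=\lim\frac1n\mathbb E\log W_n\in[-\infty,\infty)$. The next result is \cite[Theorem 2.4]{AT}, which extends a theorem of Kenyon and Peres \cite{KP91}. We set $\dim_{\mathrm H}\emptyset=-\infty$.

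\begin{theorem}[Alibabaei--Tsukamoto 2026]\label{thm:carpets}
For Lebesgue almost every $\mathbf t\in\mathbb T^2$,
\[
\dim_{\mathrm H}\bigl((X_1+\mathbf t)\cap X_2\bigr)=\lambda/\log b .
\]
\end{theorem}

The original proof needs both Theorem \ref{thm:main} and Yin's theorem. Ours needs only the former.

\subsection{Organization of the paper}

After fixing notation in \S\ref{sec:prelim}, we prove the two halves of Theorem \ref{thm:main} in \S\ref{sec:lower} and \S\ref{sec:upper}, which are independent of each other. Theorem \ref{thm:carpets} is derived in \S\ref{sec:carpets}.

\section{Preliminaries}\label{sec:prelim}

Until the end of \S\ref{sec:upper} we work in the setting of Theorem \ref{thm:main}, with $\nu$ fixed, and write $K_z=\rho^{-1}(z)$. After adding $\mathbf d'(\pi x,\pi x')$ to $\mathbf d(x,x')$, we may assume that $\pi$ is $1$-Lipschitz.

As observed in \cite{AT}, the functions $\FHh^w(K_z,\varepsilon)$ and $\FHh^w(K_z)$ are Borel in $z$. Indeed, weighted balls are open, and $\{z\mid K_z\subset U\}=Z\setminus\rho(X\setminus U)$ is open for open $U$. So $\Lambda^{w,s}_{N,\varepsilon}(K_z)$ is upper semicontinuous in $z$, and the remaining operations can be taken over countable sets.

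Call a finite Borel partition \textbf{$\mu$-regular} if its atoms have $\mu$-null boundaries. This property is preserved by joins. The preimage of a $\phi_*\mu$-regular partition under a continuous map $\phi$ is $\mu$-regular. We use two textbook facts \cite[Lemma 8.5 and Theorem 4.7]{Walters}.
\begin{enumerate}
\item Every Borel probability measure $\mu$ on a compact metric space has a refining sequence of $\mu$-regular partitions with mesh tending to $0$. Such a sequence generates the Borel $\sigma$-algebra.
\item If $\alpha$ is a finite partition and $\mathcal F_i$ are increasing $\sigma$-algebras, then $H(\alpha|\mathcal F_i)$ decreases to $H(\alpha|\bigvee_i\mathcal F_i)$.
\end{enumerate}
Since $h_\mu(T|R,\xi)\le h_\mu(T|R,\alpha)+H_\mu(\xi|\alpha)$, it follows that $h_\mu(T|R,\alpha)$ increases to $h_\mu(T|R)$ along any sequence as in (1).

\section{Proof of the lower bound}\label{sec:lower}

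\begin{proposition}\label{prop:lower}
If $\mu\in\mathscr M^T(X)$ and $\rho_*\mu=\nu$, then
\[
\int_Z\FHh^w(K_z)\,d\nu(z)\ge wh_\mu(T|R)+(1-w)h_{\pi_*\mu}(S|R).
\]
\end{proposition}

Let $\beta$ be a $\pi_*\mu$-regular partition of $Y$, and let $\alpha$ be a $\mu$-regular partition of $X$ refining $\pi^{-1}\beta$. By \S\ref{sec:prelim}, it suffices to prove the inequality with $h_\mu(T|R,\alpha)$ and $h_{\pi_*\mu}(S|R,\beta)$ on the right.

We work on the space $\hat X$ of two-sided orbits $(x_j)_{j\in\mathbb Z}$, $x_{j+1}=Tx_j$. It carries the shift $\hat T$ and the invariant probability measure $P$ under which each $x_j$ has law $\mu$. Let $\alpha_j$ and $\beta_j$ be the partitions of $\hat X$ given by the atom of $\alpha$ containing $x_j$ and the atom of $\beta$ containing $\pi x_j$. Write $\alpha_i^j=\alpha_i\vee\dots\vee\alpha_j$, and similarly for $\beta$. The $\sigma$-algebras $\mathcal Z_j$ generated by $\rho(x_j)$ increase, as $j\to-\infty$, to a shift-invariant $\sigma$-algebra $\mathcal Z$. Define the information functions
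\[
f=-\sum_{E\in\alpha_0}1_E\log P(E|\alpha_1^\infty\vee\mathcal Z),\qquad
g=-\sum_{E\in\beta_0}1_E\log P(E|\beta_1^\infty\vee\mathcal Z).
\]
An \textbf{$n$-cell} is an atom of $\alpha_0^{k-1}\vee\beta_k^{n-1}$, an empty join being the trivial partition.

\begin{lemma}\label{lem:cells}
We have $\int f\,dP=h_\mu(T|R,\alpha)$ and $\int g\,dP=h_{\pi_*\mu}(S|R,\beta)$. Moreover, for every $n$-cell $D$,
\[
\mathbb E\bigl[1_D\,e^{\Sigma_n^w(f,g)}\bigm|\mathcal Z_0\bigr]\le1\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
The chain rule and stationarity give
\[
H_\mu(\alpha_0^{n-1}|\rho^{-1}\mathcal B_Z)=\sum_{j=0}^{n-1}H_P(\alpha_j|\alpha_{j+1}^{n-1}\vee\mathcal Z_0)=\sum_{j=0}^{n-1}H_P(\alpha_0|\alpha_1^{n-1-j}\vee\mathcal Z_{-j}).
\]
Every term lies between $H_P(\alpha_0|\alpha_1^\infty\vee\mathcal Z)=\int f\,dP$ and $\log|\alpha|$. All but at most $2m$ terms are at most $H_P(\alpha_0|\alpha_1^m\vee\mathcal Z_{-m})$, which tends to $\int f\,dP$ as $m\to\infty$. This proves the first identity. The second is proved in the same way.

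Write $D=E_0\cap\dots\cap E_{n-1}$, with $E_j\in\alpha_j$ for $j<k$ and $E_j\in\beta_j$ for $j\ge k$. Let $\mathcal G_j$ be $\alpha_{j+1}^\infty\vee\mathcal Z$ in the first case and $\beta_{j+1}^\infty\vee\mathcal Z$ in the second. Since $\mathcal Z$ is invariant,
\[
1_D\,e^{\Sigma_n^w(f,g)}=\xi_0\xi_1\cdots\xi_{n-1},\qquad \xi_j=\frac{1_{E_j}}{P(E_j|\mathcal G_j)},
\]
with $\xi_j=0$ where the denominator vanishes. Clearly $\mathbb E[\xi_j|\mathcal G_j]\le1$. Because $\alpha$ refines $\pi^{-1}\beta$, the later factors $\xi_{j+1},\dots,\xi_{n-1}$ are $\mathcal G_j$-measurable. Also $\mathcal Z_0\subset\mathcal G_j$. Hence
\[
\mathbb E[\xi_j\cdots\xi_{n-1}|\mathcal Z_0]\le\mathbb E[\xi_{j+1}\cdots\xi_{n-1}|\mathcal Z_0],
\]
and the factors can be removed one at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\varepsilon>0$. On $\hat X$, let $\kappa$ be the logarithm of the number of atoms of $\alpha$ at distance less than $2\varepsilon$ from $x_0$. Define $\kappa'$ in the same way from $\beta$ and $\pi x_0$. These functions are bounded uniformly in $\varepsilon$. By regularity of the partitions, their integrals tend to $0$ as $\varepsilon\to0$. Put $L_n=\Sigma_n^w(f-\kappa,g-\kappa')$. By Birkhoff's theorem, $L_n/n$ converges almost surely to an integrable function $L$ with
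\begin{equation}\label{eq:L}
\int L\,dP=w\int(f-\kappa)\,dP+(1-w)\int(g-\kappa')\,dP .
\end{equation}

Disintegrate $P=\int P_z\,d\nu(z)$ with respect to $\rho(x_0)$. For $\nu$-almost every $z$ the following hold: $P_z$ is carried by $\{x_0\in K_z\}$; $L_n/n\to L$ almost surely for $P_z$; $L\in L^1(P_z)$; and $\int_De^{\Sigma_n^w(f,g)}dP_z\le1$ for each of the countably many pairs $(n,D)$ in Lemma \ref{lem:cells}. Fix such a $z$.

Let $U=B_n^w(x,\varepsilon)$ be any weighted ball, and let $J$ be the number of $n$-cells meeting $\hat U=\{x_0\in U\}$. At each point of $\hat U$ we have $U\subset B_n^w(x_0,2\varepsilon)$, and so $\log J\le\Sigma_n^w(\kappa,\kappa')$ there. Summing over the $J$ cells gives
\begin{equation}\label{eq:ball}
\int_{\hat U}e^{L_n}\,dP_z\le\frac1J\int_{\hat U}e^{\Sigma_n^w(f,g)}\,dP_z\le1 .
\end{equation}
(If $J=0$, the integral on the left is zero.)

Suppose $0<s<\int L\,dP_z$. For some $N$, the set $G=\{L_n\ge sn\text{ for all }n\ge N\}$ has $P_z(G)>0$. By \eqref{eq:ball}, $P_z(G\cap\hat U)\le e^{-sn}$ whenever $n\ge N$. Summing over a cover of $K_z$ gives $\Lambda^{w,s}_{N,\varepsilon}(K_z)\ge P_z(G)>0$, so $\FHh^w(K_z)\ge s$. As $\FHh^w(K_z)\ge0$ in any case, we obtain $\FHh^w(K_z)\ge\int L\,dP_z$. Now integrate in $z$, apply \eqref{eq:L} and Lemma \ref{lem:cells}, and let $\varepsilon\to0$.
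\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We fix $\varepsilon>0$ until the last paragraph of this section.

\subsection{Cost functions}

Call $U\subset X$ \textbf{$n$-small} if $\mathbf d(T^jx,T^jx')<\varepsilon$ for all $x,x'\in U$ and $0\le j<n$. A continuous function $f\colon X\to[0,\infty)$ is a \textbf{cost function} if there is a constant $C_f$ such that, for all $z\in Z$, $n\ge0$ and $t\ge0$, the set
\[
\{x\in K_z\mid\Sigma_nf(x)\le t\}
\]
can be covered by at most $C_fe^t$ sets that are $n$-small. Let $\mathcal C_X$ be the set of cost functions. Define $\mathcal C_Y$ in the same way, using $S$, $\mathbf d'$ and the fibers of $\theta$.

\begin{lemma}\label{lem:cost}
The set $\mathcal C_X$ is nonempty and convex, and
\[
\inf_{f\in\mathcal C_X}\int f\,d\mu\le h_\mu(T|R)\qquad\text{for every }\mu\in\mathscr M^T(X).
\]
The same holds for $\mathcal C_Y$, with $(Y,S)$ in place of $(X,T)$.
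\end{lemma}

\begin{proof}
If a convex combination of $\Sigma_nf(x)$ and $\Sigma_nf'(x)$ is at most $t$, then one of the two is at most $t$. So a convex combination of cost functions $f,f'$ is a cost function, with constant $C_f+C_{f'}$.

Let $\alpha$ be a $\mu$-regular partition of mesh less than $\varepsilon$, and let $h>h_\mu(T|R,\alpha)$. It suffices to find $f\in\mathcal C_X$ with $\int f\,d\mu<h$. Choose $m$, and then a $\rho_*\mu$-regular partition $\gamma$ of $Z$, such that $\eta=\alpha_0^{m-1}$ satisfies $H_\mu(\eta|\rho^{-1}\gamma)<mh$. For each $F\in\gamma$, take a strictly positive probability vector $p(\cdot|F)$ on $\eta$. Put
\[
\ell(x)=-\log p\bigl(\eta(x)\big|\gamma(\rho x)\bigr),
\]
where $\eta(x)$ and $\gamma(z)$ denote the atoms containing $x$ and $z$. Taking $p(\cdot|F)$ close to $\mu(\cdot|\rho^{-1}F)$ whenever $\mu(\rho^{-1}F)>0$, we can arrange that $\int\ell\,d\mu<mh$. The function $\ell$ is nonnegative, bounded, and continuous at $\mu$-almost every point. Its upper semicontinuous envelope thus has the same integral, and is a decreasing limit of continuous functions. So there is a continuous $f\ge\ell/m$ with $\int f\,d\mu<h$.

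We check that $f$ is a cost function. Let $x\in K_z$ satisfy $\Sigma_nf(x)\le t$, so that $\Sigma_n\ell(x)\le mt$. Split $\{0,\dots,n-1\}$ into its residue classes $I_0,\dots,I_{m-1}$ modulo $m$. For some $r$ we have $\sum_{j\in I_r}\ell(T^jx)\le t$, that is,
\[
\prod_{j\in I_r}p\bigl(\eta(T^jx)\big|\gamma(R^jz)\bigr)\ge e^{-t}.
\]
For fixed $z$ and $r$, this product is a probability distribution on $\eta^{I_r}$, evaluated at the sequence $(\eta(T^jx))_{j\in I_r}$. Hence at most $e^t$ such sequences occur. The sequence and the atom $\eta(x)$ together determine the atom of $\alpha$ containing $T^ix$ for every $0\le i<n$, and so they specify an $n$-small set. Thus $C_f=m|\eta|$ works. The proof for $Y$ is identical.
\end{proof}

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:separation}
Let $s$ be a real number with $s>V(\nu)$. There exist $f\in\mathcal C_X$, $g\in\mathcal C_Y$, $u\in C(X)$ and $\psi\in C(Z)$ with $\int\psi\,d\nu=s$ such that
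\begin{equation}\label{eq:pointwise}
wf+(1-w)\,g\circ\pi+u-u\circ T<\psi\circ\rho\qquad\text{everywhere on }X.
\end{equation}
\end{lemma}

\begin{proof}
As $f,g,u,\psi$ range over all the allowed choices, the functions
\[
wf+(1-w)\,g\circ\pi+u-u\circ T-\psi\circ\rho
\]
form a nonempty convex set $\mathcal D\subset C(X)$. Suppose that $\mathcal D$ misses the open convex cone of strictly negative functions. By the Hahn--Banach theorem, some nonzero continuous linear functional is nonpositive on this cone and nonnegative on $\mathcal D$. It is a positive functional, so after normalization it is a Borel probability measure $\mu$ on $X$. Thus, for all the allowed choices,
\[
w\int f\,d\mu+(1-w)\int g\,d(\pi_*\mu)+\int(u-u\circ T)\,d\mu\ge\int\psi\,d(\rho_*\mu).
\]
We may multiply $u$ by any real number, so $\mu$ is invariant. We may add to $\psi$ any real multiple of a continuous function with $\nu$-integral zero, so $\rho_*\mu=\nu$. The inequality now reads
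\[
w\int f\,d\mu+(1-w)\int g\,d(\pi_*\mu)\ge s .
\]
Taking the infimum over $f$ and $g$ and using Lemma \ref{lem:cost}, we get $wh_\mu(T|R)+(1-w)h_{\pi_*\mu}(S|R)\ge s$. This contradicts $s>V(\nu)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:cover}
Let $f,g,u,\psi$ be as in Lemma \ref{lem:separation}. If the limit $\bar\psi(z)=\lim\frac1n\Sigma_n\psi(z)$ exists, then $\FHh^w(K_z,\varepsilon)\le\bar\psi(z)$.
\end{proposition}

\begin{proof}
Write $c_n=\Sigma_n^w(f,g\circ\pi)\ge0$. We first show that
\begin{equation}\label{eq:cheap}
\liminf_{n\to\infty}\frac{c_n(x)}n\le\bar\psi(z)\qquad\text{for every }x\in K_z.
\end{equation}
The averages $F_n=\frac1n\Sigma_nf(x)$ and $G_n=\frac1n\Sigma_ng(\pi x)$ are bounded. Summing \eqref{eq:pointwise} along the orbit of $x$ gives
\[
\limsup_{n\to\infty}\bigl(wF_n+(1-w)G_n\bigr)\le\bar\psi(z).
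\]
If $w=0$, then $c_n(x)/n=G_n$ and \eqref{eq:cheap} follows. If $w>0$, then $k\to\infty$ with $n$, and
\[
\frac{c_n(x)}n=\frac knF_k+G_n-\frac knG_k=\bigl(wF_k+(1-w)G_k\bigr)+(G_n-G_k)+O(1/n).
\]
So it is enough to have $\liminf(G_n-G_k)\le0$. This holds because $G_n$ is bounded and
\begin{equation}\label{eq:twotimes}
\liminf_{n\to\infty}(G_n-G_k)\le\liminf_{n\to\infty}G_n-\liminf_{n\to\infty}G_k\le0 .
\end{equation}

In particular $\bar\psi(z)\ge0$. Take $t'>t>\bar\psi(z)$ and put $\Omega_n=\{x\in K_z\mid c_n(x)\le tn\}$. For $x\in\Omega_n$, the integer $i=\lceil\Sigma_kf(x)\rceil$ lies in $[0,tn+1]$, and
\[
\Sigma_kf(x)\le i,\qquad\Sigma_{n-k}g(S^k\pi x)\le tn+1-i,\qquad S^k\pi x\in\theta^{-1}(R^kz).
\]
For each $i$, apply the definition of a cost function to $f$ over $z$ and to $g$ over $R^kz$. It follows that $\Omega_n$ is covered by at most $(tn+2)\,C_fC_g\,e^{tn+1}$ sets of the form $U\cap\pi^{-1}S^{-k}U'$, where $U\subset X$ is $k$-small and $U'\subset Y$ is $(n-k)$-small. Since $\pi$ is $1$-Lipschitz, each such set lies in $B_n^w(x,\varepsilon)$ for any of its points $x$.

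By \eqref{eq:cheap}, $K_z\subset\bigcup_{n\ge N}\Omega_n$ for every $N$. Therefore
\[
\Lambda^{w,t'}_{N,\varepsilon}(K_z)\le e\,C_fC_g\sum_{n\ge N}(tn+2)\,e^{-(t'-t)n}\longrightarrow0\qquad(N\to\infty),
\]
and $\FHh^w(K_z,\varepsilon)\le t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:lower} shows that the integral is at least $V(\nu)$. For the converse we may assume $V(\nu)<\infty$. Let $s>V(\nu)$ and $\varepsilon>0$, and take $\psi$ from Lemma \ref{lem:separation}. By Birkhoff's theorem, $\bar\psi$ exists $\nu$-almost everywhere and has integral $s$. So Proposition \ref{prop:cover} gives $\int\FHh^w(K_z,\varepsilon)\,d\nu(z)\le s$. Let $\varepsilon\to0$, using monotone convergence, and then let $s$ decrease to $V(\nu)$.
\end{proof}

\section{Application to Bedford--McMullen carpets}\label{sec:carpets}

We now prove Theorem \ref{thm:carpets}. Put $w=\log_ab$. As in \cite{KP91,AT}, the intersection is described by the carries that occur in the addition of digits. We apply Theorem \ref{thm:main} directly to the space of carry sequences.

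Form a directed graph with vertex set $\{0,1\}^2$. Each solution $(\mathbf c,\mathbf c',\tau,\mathbf p,\mathbf q)$ of \eqref{eq:carry}, with $\tau\in A\times B$, $\mathbf p\in D_1$ and $\mathbf q\in D_2$, is an edge from $\mathbf c$ to $\mathbf c'$. Its \textbf{label} is $(\tau,v)$, where $v$ is the second coordinate of $\mathbf q$. Then $\norm{Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1}}$ is the number of paths with labels $(\tau_1,v_1),\dots,(\tau_n,v_n)$.

Let $\mathcal E$ be the edge set and $X\subset\mathcal E^{\mathbb N}$ the set of infinite paths. Put $Y=(A\times B\times B)^{\mathbb N}$ and $Z=(A\times B)^{\mathbb N}$, and let $T,S,R$ be the shifts. The map $\pi$ reads the labels, and $\theta$ and $\rho$ read the symbols $\tau$. Let $\nu$ be the uniform Bernoulli measure on $Z$. For $z=(\tau_j)\in Z$, put
\[
\mathbf t(z)=\sum_{j\ge1}M^{-j}\tau_j,\qquad\Gamma_z=(X_1+\mathbf t(z))\cap X_2,\qquad K_z=X\cap\rho^{-1}(z).
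\]
Under $\nu$, the point $\mathbf t(z)$ is Lebesgue distributed.

\subsection{The fiber entropy as a dimension}

\begin{lemma}\label{lem:dimension}
For $\nu$-almost every $z$, the map $\Phi(x)=\sum_jM^{-j}\mathbf q_j\in\mathbb T^2$ sends $K_z$ onto $\Gamma_z$, and $\FHh^w(K_z)=(\log b)\dim_{\mathrm H}\Gamma_z$ if these sets are nonempty.
\end{lemma}

\begin{proof}
Along a path with vertices $\mathbf c_0,\mathbf c_1,\dots$ we have
\begin{equation}\label{eq:path}
\mathbf p_j+\tau_j-\mathbf q_j=M\mathbf c_{j-1}-\mathbf c_j\qquad(j\ge1).
\end{equation}
Hence $\sum_jM^{-j}(\mathbf p_j+\tau_j-\mathbf q_j)=\mathbf c_0\in\mathbb Z^2$, and $\Phi(K_z)\subset\Gamma_z$. Conversely, a point of $\Gamma_z$ provides digits $\mathbf p_j\in D_1$ and $\mathbf q_j\in D_2$ for which the vectors
\[
\mathbf c_n:=\sum_{j\ge1}M^{-j}(\mathbf p_{n+j}+\tau_{n+j}-\mathbf q_{n+j})
\]
satisfy $\mathbf c_0\in\mathbb Z^2$. They obey \eqref{eq:path}, so all of them lie in $\mathbb Z^2$. For almost every $z$, all the sums $\sum_{j\geq1}M^{-j}\tau_{n+j}$ lie in $(0,1)^2$. Then $\mathbf c_n\in(-1,2)^2\cap\mathbb Z^2=\{0,1\}^2$, and we have found a path.

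An \textbf{$n$-box} is a set of paths whose first $k$ edges and first $n$ labels are prescribed. For the usual metrics on the shifts and a fixed small $\varepsilon$, a ball $B_n^w(x,\varepsilon)$ lies in one $n$-box, and an $n$-box is covered by boundedly many such balls. So $\FHh^w(K_z)$ can be computed with boxes.

We have $b^{-n}/a<a^{-k}\le b^{-n}$. Thus $\Phi$ maps an $n$-box to a set of diameter $O(b^{-n})$. Conversely, a set of diameter at most $b^{-n}$ meets boundedly many closed rectangles of the $a^{-k}\times b^{-n}$ grid. The digits $\mathbf q_1,\dots,\mathbf q_k$ and $v_1,\dots,v_n$ of a path $x\in K_z$ are determined by one of the grid rectangles containing $\Phi(x)$. Given also $\mathbf c_k$, division with remainder in \eqref{eq:path} determines $\mathbf p_j$ and $\mathbf c_{j-1}$ successively for $j=k,\dots,1$. So each rectangle accounts for at most four boxes, and the preimage of our set in $K_z$ is covered by boundedly many $n$-boxes. Comparing covers in both directions proves the lemma.
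\end{proof}

\subsection{Proof of Theorem \ref{thm:carpets}}

Suppose first that some word $\tau_1\dots\tau_n$ is read along no path. Almost every $z$ contains this word. Then $\Gamma_z=\emptyset$ and $\lambda=-\infty$, as required.

Otherwise $W_n\ge1$ everywhere, and $\rho\colon X\to Z$ is onto by compactness. Since $M\Gamma_z\subset\Gamma_{Rz}$ and $M$ is locally bi-Lipschitz, $\dim_{\mathrm H}\Gamma_z\le\dim_{\mathrm H}\Gamma_{Rz}$. As $\nu$ is ergodic, $\dim_{\mathrm H}\Gamma_z$ is almost surely constant. By Lemma \ref{lem:dimension} and Theorem \ref{thm:main}, this constant is $V(\nu)/\log b$.

It remains to show that $V(\nu)=\lambda$, which we do with McMullen's weights \cite{McMullen,KP96}. When $\rho_*\mu=\nu$, the Abramov--Rokhlin formula \cite[Lemma 3.1]{LW} gives $h_\mu(T|R)=h_\mu(T)-\log(ab)$, and likewise for $\pi_*\mu$.

Let $\sigma$ be the law of a random path of length $n$ whose $\tau$-word is uniformly distributed, and let $\bar\sigma$ be the law of its label word. Condition first on the $\tau$-word and then on the $v$-word. The inequality $\sum_ip_i\log(y_i/p_i)\le\log\sum_iy_i$, valid for probability vectors $(p_i)$, gives
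\begin{equation}\label{eq:gibbs}
wH(\sigma)+(1-w)H(\bar\sigma)=H(\bar\sigma)+wH(\text{path}\,|\,\text{labels})\le n\log(ab)+\mathbb E\log W_n .
\end{equation}
Equality holds for the following law $\sigma_n$. Given the $\tau$-word, choose the $v$-word with probability $\norm{Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1}}^w/W_n$, and then choose uniformly among the paths with these labels.

Applying \eqref{eq:gibbs} to the marginals of any $\mu\in\mathscr M^T(X)$ with $\rho_*\mu=\nu$ shows that $V(\nu)\le\lambda$.

For the converse, concatenate independent blocks of law $\sigma_n$ and average over the first $n$ shifts. This gives an invariant measure $\mu_n$ on $\mathcal E^{\mathbb N}$ with
\[
\rho_*\mu_n=\nu,\qquad h_{\mu_n}(T)=\tfrac1nH(\sigma_n),\qquad h_{\pi_*\mu_n}(S)=\tfrac1nH(\bar\sigma_n).
\]
Under $\mu_n$, two consecutive edges fail to form a path with probability at most $1/n$. So any weak$^*$ limit point $\mu$ is carried by $X$, and $\rho_*\mu=\nu$. Entropy is upper semicontinuous on a full shift \cite[Theorem 8.2]{Walters}. The equality case of \eqref{eq:gibbs} therefore yields
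\[
wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)\ge\log(ab)+\lambda .
\]
Hence $V(\nu)\ge\lambda$. \qed

\end{document}
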